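\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\textup{(\roman*)},leftmargin=2.2em,topsep=3pt,itemsep=2pt}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
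\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\numberwithin{equation}{section}

\title[Stabilising the complemented subspace problem]{Stabilising the complemented subspace problem for unconditional bases: the optimal rate and a converse to Lacey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how far a complemented subspace of a space with an unconditional basis can be from having such a basis after a Hilbert space is added to it. If $P$ is a projection on an $N$-dimensional space $X$ with a $1$-unconditional basis, then
\begin{equation*}
 P(X)\oplus_2\ell_2^N
\end{equation*}
has an unconditional basis with constant at most $7\norm PN^{1/4}$. This is optimal up to logarithmic factors, over both scalar fields and for projections of norm arbitrarily close to one. We also show that no summand of finite cotype can replace $c_0$ in Lacey's stabilisation theorem. For every $q<\infty$ there is a complemented subspace $Z$ of a reflexive space with an unconditional basis such that $Z\oplus W$ fails Dubinsky--Pe\l czy\'nski--Rosenthal local unconditional structure (DPR-lust) for every $W$ of cotype $q$. As a consequence, DPR-lust passes neither to duals nor to preduals, even among reflexive spaces.
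\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{complemented subspace problem} for unconditional bases \cite[Problem~1.d.4]{LT1} asks whether the range of a projection on a space with an unconditional basis must itself have one. Acuaviva \cite{Acuaviva} recently showed that it need not, even for projections of norm close to one on superreflexive spaces. His examples have local unconditional structure in the sense of Gordon and Lewis (GL-lust) \cite{GL}, but not in the sense of Dubinsky, Pe\l czy\'nski and Rosenthal (DPR-lust) \cite{DPR}. They therefore also refute the main conjecture of Figiel, Johnson and Tzafriri \cite{FJT}. The survey \cite{dHT} describes the background.

This negative answer raises two questions. How large can the failure be? What has to be added to a complemented subspace in order to repair it? Putting back the complement always works. At the local level a single space can serve in place of every complement: by a theorem of Lacey \cite[p.~49]{Lacey}, $Z$ has GL-lust exactly when $Z\oplus c_0$ has DPR-lust. The other natural candidate is Hilbert space, since Dvoretzky's theorem makes its finite-dimensional subspaces available inside every infinite-dimensional space. The local obstruction in \cite{Acuaviva} is formulated for sums with a Hilbert space.

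Write $u(E)$ for the best unconditional basis constant of a finite-dimensional space $E$. The $n$th building block of \cite{Acuaviva} has dimension $2^n$, and its unconditional constant lies between $\exp(cn^{1/4})$ and $\exp(Cn^{1/4})$ for large $n$. This grows more slowly than any power of the dimension. The general upper bound, from John's theorem, is the square root of the dimension. Our first result shows that, once a Hilbert summand is allowed, the true exponent is $1/4$.

\begin{maintheorem}\label{thm:rate}
Let $\K\in\{\R,\C\}$ and $N\geq2$.
\begin{parts}
\item\label{it:upper}
If $X$ is an $N$-dimensional space over $\K$ with a $1$-unconditional basis and $P$ is a nonzero projection on $X$, then
\begin{equation*}
 u\bigl(P(X)\oplus_2\ell_2^N\bigr)\leq7\norm P\,N^{1/4}.
\end{equation*}
\item\label{it:lower}
For every $0<\rho\leq1$ there are such $X$ and $P$ with $\norm P\leq1+\rho$ and
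\begin{equation*}
 u\bigl(P(X)\oplus_2\ell_2^k\bigr)\geq\frac{c\rho^7N^{1/4}}{(\log N)^8}
 \qquad(k\geq0),
\end{equation*}
where $c>0$ is an absolute constant.
\end{parts}
\end{maintheorem}

The case $k=0$ gives $n$-dimensional spaces with GL constant at most $1+\rho$ and unconditional constant at least $n^{1/4-o(1)}$. Some dependence on $\rho$ is unavoidable over $\C$, where ranges of contractive projections have $1$-unconditional bases by the theorem of Kalton and Wood \cite{KW}. In terms of DPR-lust, \ref{it:upper} and Dvoretzky's theorem show that an isometric copy of $P(X)$ in any infinite-dimensional space lies in a subspace with unconditional constant $O(\norm PN^{1/4})$. By \ref{it:lower}, this is essentially the best possible estimate in $P(X)\oplus_2\ell_2$.

Our second result concerns arbitrary summands.

\begin{maintheorem}\label{thm:cotype}
Let $\K\in\{\R,\C\}$, $2\leq q<\infty$ and $\rho>0$. There are a reflexive space $X$ over $\K$ with a $1$-unconditional basis, of cotype $r$ for every $r>q$, and a projection $P$ on $X$ with $\norm P\leq1+\rho$, such that $P(X)\oplus W$ fails DPR-lust for every Banach space $W$ of cotype $q$.
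\end{maintheorem}

In particular, none of these sums has an unconditional basis, and over $\R$ none is isomorphic to a Banach lattice. The hypothesis on $W$ is sharp for this space: the kernel of $P$ has cotype $r$ for all $r>q$, and adding it recovers $X$. Theorem~\ref{thm:cotype} identifies all the spaces that can take the place of $c_0$ in Lacey's theorem.

\begin{maincorollary}\label{cor:lacey}
Let $W$ have GL-lust. Then $Z\oplus W$ has DPR-lust for every $Z$ with GL-lust if and only if $W$ has no finite cotype.
\end{maincorollary}

A space has GL-lust if and only if its dual does \cite[Remark~1.1]{Pisier}. The results of \cite{Acuaviva} do not decide the corresponding question for DPR-lust, since the spaces constructed there and their duals both fail it. We answer it in the negative.

\begin{maincorollary}\label{cor:duality}
Over either field, there is a separable reflexive space $Y$ with DPR-lust such that $Y^*$ fails DPR-lust.
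\end{maincorollary}

Over $\R$, it follows that $Y$ is a reflexive space with DPR-lust which is not isomorphic to a Banach lattice.

Several questions remain open. Without the Hilbert summand, we only locate the optimal exponent for $u(P(X))$ in the interval $[1/4,1/2]$. The upper bound in Theorem~\ref{thm:rate} involves the dimension of $X$, and we do not know whether that of $P(X)$ can be used instead. Finally, our method does not reach projections of norm exactly one over $\R$.

\subsection*{Idea of the proof and organisation}

Section~\ref{sec:prelim} fixes the notation. The examples are built in Section~\ref{sec:construction}, from two independent ingredients.

The first is topological. Proposition~\ref{prop:local} gives an orthogonal projection $\Pi$ on a discrete four-dimensional torus whose matrix decays exponentially away from the diagonal, but which is not a sum of localised rank-one operators of trace close to one. This is a finite version of the fact that Chern classes obstruct localised Wannier bases \cite{Thouless,BPCMM}; see \cite{LuTh,MMP} for non-periodic systems. Our proof uses twisted boundary conditions, as in \cite{NTW}. It requires neither orthogonality nor any bound on the rank-one operators, and this is essential for the application.

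The second ingredient is a random lattice norm on the sum of $M$ copies of the torus, in the spirit of the random spaces of Gluskin \cite{Gluskin} and Szarek \cite{Szarek}. It is generated by polynomially many random sets of size about $\sqrt M$, and the diagonal sum of the copies of $\Pi$ is almost contractive for it. Given an unconditional basis of the range, enlarged by a further summand, we compress its coordinate projections to one copy of the torus. The compressions fail to be idempotent only through excursions to the other copies or to the added summand. The idea of measuring this defect by traces comes from the finite selection principle of \cite{Acuaviva}. Here the other copies are far from Hilbertian, and we control them by the sampling estimate in Lemma~\ref{lem:random}. If the basis constant is small, some copy then carries a decomposition forbidden by Proposition~\ref{prop:local}. This is Theorem~\ref{thm:obstruction}.

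Section~\ref{sec:upper} proves the upper bound by putting a Hilbert norm on the complement, after separating the large singular values of $P$. Section~\ref{sec:lust} deduces Theorem~\ref{thm:cotype} and the two corollaries.

\section{Preliminaries and notation}\label{sec:prelim}

The scalar field $\K$ is $\R$ or $\C$. For nonnegative quantities, $a\lesssim b$ means that $a\leq Cb$ with an absolute constant $C$.

\subsection{Unconditional constants and lattice norms}
A basis $(f_j)$ with coordinate functionals $(f_j^*)$ is \emph{$K$-unconditional} if every multiplier $f\mapsto\sum_j\theta_jf_j^*(f)f_j$ with $|\theta_j|\leq1$ has norm at most $K$. For finite-dimensional $F$, the infimum of such $K$ over all bases is $u(F)$.

For a finite set $\Gamma$, we give $\K^\Gamma$ the bilinear pairing $\langle z,y\rangle=\sum_az(a)y(a)$ and the Euclidean norm $|\cdot|_2$. The unit vectors are $e_a$, the indicator of a set $A$ is $\one_A$, and $u\otimes v$ is the operator $y\mapsto\langle v,y\rangle u$. A \emph{lattice norm} is one for which $(e_a)$ is $1$-unconditional.

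\subsection{Local unconditional structure and cotype}
A space $Y$ has \emph{DPR-lust} if, for some $K$, each of its finite-dimensional subspaces is contained in a finite-dimensional $F\subseteq Y$ with $u(F)\leq K$. It has \emph{GL-lust} if, for some $\chi$, the inclusion of each finite-dimensional subspace factors as $ba$ through a finite-dimensional space with a $1$-unconditional basis, with $\norm a\norm b\leq\chi$. The infimum of such $\chi$ is the \emph{GL constant}. Spaces with unconditional bases and real Banach lattices have DPR-lust. Their complemented subspaces have GL-lust, and GL-lust is preserved by finite direct sums; see \cite{FJT,GL} and \cite[Chapter~17]{DJT}.

The letters $\eps_j$ and $\eta_b$ denote independent random signs. For $2\leq q<\infty$, the \emph{cotype constant} $C_q(W)$ is the least $C\geq1$ such that
\begin{equation*}
 \Bigl(\sum_j\norm{w_j}^q\Bigr)^{1/q}\leq C\Bigl(\E\Bigl\lVert\sum_j\eps_jw_j\Bigr\rVert^2\Bigr)^{1/2}
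\end{equation*}
for all finite families in $W$. It does not increase with $q$. By Minkowski's inequality, the cotype constant of an $\ell_2$-sum is the supremum of those of the summands.

\subsection{Random signs}
We use the Khintchine--Kahane inequality, once or twice, in the forms
\begin{equation}\label{eq:khintchine}
 \Bigl(\sum_b|c_b|^2\Bigr)^{1/2}\lesssim\E\Bigl|\sum_b\eta_bc_b\Bigr|,
 \qquad
 \Bigl(\sum_{j,b}|c_{jb}|^2\Bigr)^{1/2}\lesssim\E\Bigl|\sum_{j,b}\eps_j\eta_bc_{jb}\Bigr|.
\end{equation}

\section{Construction of the examples}\label{sec:construction}

\subsection{A projection without localised bases}

We begin with a vector bundle over $\T^4=\R^4/2\pi\Z^4$. The facts about Chern classes used below can be found in \cite[\S14]{MS}, and the map $h$ is the two-band model of \cite{QWZ}.

\begin{lemma}\label{lem:bundle}
There are real $8\times8$ matrices $\widehat p(n)$, $n\in\Z^4$, whose norms decay exponentially in $\norm n_\infty$, such that
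\begin{equation*}
 p(\theta)=\sum_{n\in\Z^4}e^{in\cdot\theta}\,\widehat p(n)
\end{equation*}
is an orthogonal projection of rank two on $\C^8$ for every $\theta\in\T^4$. Moreover, if $\mathcal E$ is the bundle with fibres $\ran p(\theta)$, then $\mathcal E^{\oplus k}$ is nontrivial for every $k\geq1$.
\end{lemma}

\begin{proof}
The map $h(s,s')=(\sin s,\sin s',1+\cos s+\cos s')$ does not vanish on $\T^2$. The south pole has a single preimage under $h/|h|_2\colon\T^2\to S^2$, namely $(\pi,\pi)$, and this point is regular. The map therefore has degree $\pm1$. Identifying $S^2$ with the set of rank-one orthogonal projections on $\C^2$, we obtain a real-analytic family $p_0$ of such projections. The first Chern class of its range generates $H^2(\T^2;\Z)$.

Put $p_1(\theta)=p_0(\theta_1,\theta_2)\otimes p_0(\theta_3,\theta_4)$. Its range is a line bundle on $\T^4$ whose first Chern class $\gamma$ is the sum of generators coming from the two factors. Hence $\gamma^2\neq0$ in $H^4(\T^4;\Z)\cong\Z$. The Fourier coefficients $\widehat p_1(n)$ decay exponentially, by analyticity.

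Let $\widehat p(n)$ be the matrix of $\widehat p_1(n)$ as a real-linear map on $\C^4=\R^8$. A fixed unitary conjugates $\widehat p(n)$ to $\widehat p_1(n)\oplus\overline{\widehat p_1(n)}$ for every $n$. It therefore conjugates $p(\theta)$ to $p_1(\theta)\oplus\overline{p_1(-\theta)}$. The map $\theta\mapsto-\theta$ acts trivially on $H^2(\T^4;\Z)$, so the second summand has first Chern class $-\gamma$. The total Chern class of $\mathcal E^{\oplus k}$ is thus $(1-\gamma^2)^k=1-k\gamma^2\neq1$.
\end{proof}

For a positive integer $R$, consider the group
\begin{equation*}
 \Omega=(\Z/R\Z)^4\times(\Z/8\Z),\qquad\omega=|\Omega|=8R^4.
\end{equation*}
For $g\in\Omega$, let $\ell(g)\in\Z^4\cap(-R/2,R/2]^4$ represent its first component, and put $d(g)=\norm{\ell(g)}_\infty$. The function $d$ is even and subadditive. We call $g$ \emph{far} if $d(g)\geq R/8$. For a matrix $T$ indexed by $\Omega$, write
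\begin{equation*}
 \norm T_{\max}=\max_{x,y}|T(x,y)|,\qquad
 \norm T_{\mathrm{far}}=\max_{x-y\text{ far}}|T(x,y)|.
\end{equation*}
Given $t>0$ and $x\in\Omega$, we use the weighted Euclidean norm
\begin{equation*}
 |v|_x=\Bigl(\sum_{y\in\Omega}e^{-2td(y-x)}|v(y)|^2\Bigr)^{1/2}.
\end{equation*}

\begin{proposition}\label{prop:local}
There are absolute constants $R_0\in\mathbb N$ and $c_0>0$ such that, for every $R\geq R_0$, there is a real symmetric projection $\Pi$ on $\C^\Omega$ with the following properties.
\begin{parts}
\item\label{it:weights}
If $0<\rho\leq1$ and $t=c_0\rho$, then $|\Pi v|_x\leq(1+\rho)|v|_x$ for all $x$ and $v$.
\item\label{it:nolocal}
If $\Pi=\sum_jT_j$ is a finite sum of complex matrices of rank at most one, then
\begin{equation*}
 \sum_j|1-\tr T_j|\,\norm{T_j}_{\max}+\sum_j\norm{T_j}_{\mathrm{far}}\geq\frac1{10\omega}.
\end{equation*}
\end{parts}
\end{proposition}

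\begin{proof}
View $\C^\Omega$ as the space of $\C^8$-valued functions on $(\Z/R\Z)^4$, and let $\tau_n$ be translation by $n$. Define
\begin{equation*}
 \Pi(\theta)=\sum_{n\in\Z^4}e^{in\cdot\theta}\,\widehat p(n)\tau_n,\qquad\Pi=\Pi(0).
\end{equation*}
The discrete Fourier transform conjugates $\Pi(\theta)$ to $\bigoplus_\xi p(\theta+\xi)$, where $\xi$ runs over the $R^4$ points of $\T^4$ with $R\xi=0$. Thus $\Pi(\theta)$ is an orthogonal projection of rank $m=2R^4$, and $\Pi$ is real and symmetric. Translations of $\T^4$ are homotopic to the identity. Hence the bundle with fibres $\ran\Pi(\theta)$ is isomorphic to $\mathcal E^{\oplus R^4}$, and is nontrivial.

For \ref{it:weights}, let $w$ be multiplication by $e^{-td(\cdot-x)}$. In the Euclidean operator norm,
\begin{equation*}
 \norm{w\Pi w^{-1}-\Pi}\leq\sum_n\norm{\widehat p(n)}\bigl(e^{t\norm n_\infty}-1\bigr)
 \leq\rho\sum_n\norm{\widehat p(n)}\bigl(e^{c_0\norm n_\infty}-1\bigr).
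\end{equation*}
The last sum is at most one if $c_0$ is small enough.

For \ref{it:nolocal}, denote the left-hand side by $\delta$ and suppose that $\delta<1/(10\omega)$. Put $t_j=\tr T_j$ and $J=\{j:|1-t_j|\leq1/2\}$. We first count $J$. We have
\begin{equation}\label{eq:discarded}
 \sum_{j\notin J}\norm{T_j}_{\max}\leq2\delta,
\end{equation}
and hence $\sum_{j\notin J}|t_j|\leq2\omega\delta$. For $j\in J$ we have $\norm{T_j}_{\max}\geq|t_j|/\omega\geq1/(2\omega)$, so $\sum_{j\in J}|1-t_j|\leq2\omega\delta$. Since $\sum_jt_j=m$, it follows that $\bigl||J|-m\bigr|\leq4\omega\delta<1$. Therefore $|J|=m$.

We now twist the decomposition. For a matrix $T$, put
\begin{equation*}
 T^\theta(x,y)=e^{i\ell(x-y)\cdot\theta}\,T(x,y).
\end{equation*}
In the series for $\Pi^\theta$ and $\Pi(\theta)$, the terms with $\norm n_\infty<R/2$ agree. If $R_0$ is large enough, then
\begin{equation}\label{eq:twist}
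 \norm{\Pi(\theta)-\Pi^\theta}\leq2\sum_{\norm n_\infty\geq R/2}\norm{\widehat p(n)}\leq\frac12.
\end{equation}
For $j\in J$, write $T_j=a_j\otimes b_j$, and let $x_j$ and $y_j$ be points at which $|a_j|$ and $|b_j|$, respectively, are largest. Set
\begin{equation*}
 a_j^\theta(x)=e^{i\ell(x-x_j)\cdot\theta}a_j(x),\qquad
 b_j^\theta(y)=e^{-i\ell(y-x_j)\cdot\theta}b_j(y).
\end{equation*}
We claim that
\begin{equation}\label{eq:rankone}
 \norm{T_j^\theta-a_j^\theta\otimes b_j^\theta}_{\max}\leq2\norm{T_j}_{\mathrm{far}}.
\end{equation}
If $d(x-x_j)<R/4$ and $d(y-x_j)<R/4$, then $\ell(x-x_j)-\ell(y-x_j)=\ell(x-y)$, and the two $(x,y)$ entries are equal. Otherwise it is enough to show that $|T_j(x,y)|\leq\norm{T_j}_{\mathrm{far}}$. If $d(y-x_j)\geq R/4$, this follows from $|T_j(x,y)|\leq|T_j(x_j,y)|$. If $d(x-x_j)\geq R/4$, then one of $x-y_j$ and $x_j-y_j$ is far, and
\begin{equation*}
 |T_j(x,y)|\leq|T_j(x,y_j)|\leq|T_j(x_j,y_j)|.
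\end{equation*}
This proves the claim.

The operator norm is at most $\omega\norm\cdot_{\max}$. Combining \eqref{eq:discarded}, \eqref{eq:twist} and \eqref{eq:rankone} gives
\begin{equation*}
 \Bigl\lVert\Pi(\theta)-\sum_{j\in J}a_j^\theta\otimes b_j^\theta\Bigr\rVert\leq\frac12+4\omega\delta<1
 \qquad(\theta\in\T^4).
\end{equation*}
The compression of $\sum_{j\in J}a_j^\theta\otimes b_j^\theta$ to $\ran\Pi(\theta)$ is therefore invertible. Consequently, the $m$ continuous sections $\theta\mapsto\Pi(\theta)a_j^\theta$ span every fibre of a nontrivial bundle of rank $m$. This is a contradiction.
\end{proof}

\subsection{The ambient norm}

Let $0<\rho\leq1$, $t=c_0\rho$ and $2<r\leq\infty$, and let $r'$ be the conjugate exponent. A pair of integers $(M,R)$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
 M\geq M_0,\qquad R\geq R_0,\qquad\omega\leq M,\qquad tR\geq8\log M,
\end{equation}
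where $M_0$ is an absolute constant chosen in Lemma~\ref{lem:random}. Fix such a pair, and put
\begin{equation*}
 \kappa=\sqrt M,\qquad L=\lceil\log M\rceil,\qquad\nu=M^7,\qquad\Gamma=\{1,\ldots,M\}\times\Omega.
\end{equation*}
The sets $\Gamma_\alpha=\{\alpha\}\times\Omega$ are the \emph{blocks}, and $z_\alpha$ is the restriction of $z\in\K^\Gamma$ to $\Gamma_\alpha$. For a set $U$ of block indices, $\Gamma_U$ is the union of the corresponding blocks. The group $\Omega$ acts on $\Gamma$ by $(\alpha,x)+g=(\alpha,x+g)$.

A \emph{pattern} is a subset of $\Gamma$ meeting each block at most once. Given patterns $A_1,\ldots,A_\nu$, let $\mathcal A$ consist of these and all one-point sets, and define
\begin{equation}\label{eq:norm}
 \norm z_*=\max_{A\in\mathcal A}\Bigl(\sum_{(\alpha,x)\in A}|z_\alpha|_x^{r'}\Bigr)^{1/r'},
 \qquad
 \norm y=\max_{\norm z_*\leq1}|\langle z,y\rangle|.
\end{equation}
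Both are lattice norms. Let $X=(\K^\Gamma,\norm\cdot)$, and let $P$ act as $\Pi$ on every block.

\begin{lemma}\label{lem:basic}
For every choice of the patterns, the following hold.
\begin{parts}
\item\label{it:basic-units}
$\norm{e_a}=\norm{e_a}_*=1$ for $a\in\Gamma$, and $\norm{\one_A}\leq|A|^{1/r}$ for $A\in\mathcal A$.
\item\label{it:basic-dual}
For every pattern $B$,
\begin{equation*}
 \norm{\one_B}_*\leq\max_{A\in\mathcal A}\ \sum_{(\alpha,x)\in A,\ (\alpha,y)\in B}e^{-td(x-y)}.
\end{equation*}
\item\label{it:basic-proj}
$P$ is a projection on $X$ with $\norm P\leq1+\rho$.
\item\label{it:basic-cotype}
If $r<\infty$, then $C_r(X)\lesssim1$.
\end{parts}
\end{lemma}

\begin{proof}
Since $|z(\alpha,x)|\leq|z_\alpha|_x$, H\"older's inequality gives $\norm{\one_A}\leq|A|^{1/r}$ for $A\in\mathcal A$. In particular $\norm{e_a}\leq1$. Part \ref{it:basic-dual} follows by bounding the $\ell_{r'}$ norm by the $\ell_1$ norm. It gives $\norm{e_a}_*\leq1$, which completes \ref{it:basic-units} by duality.

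Proposition~\ref{prop:local}\ref{it:weights} shows that $P$ has norm at most $1+\rho$ for $\norm\cdot_*$. Since $P$ is symmetric, this proves \ref{it:basic-proj}.

Finally, $r'\leq2$, so each norm $|\cdot|_x$ is $r'$-convex with constant one, and hence so is $\norm\cdot_*$. By duality, $X$ is $r$-concave with constant one \cite[Proposition~1.d.4]{LT2}. Applying \eqref{eq:khintchine} coordinatewise, we obtain
\begin{equation*}
 \Bigl(\sum_j\norm{y_j}^r\Bigr)^{1/r}\leq\Bigl\lVert\Bigl(\sum_j|y_j|^2\Bigr)^{1/2}\Bigr\rVert\lesssim\E\Bigl\lVert\sum_j\eps_jy_j\Bigr\rVert.\qedhere
\end{equation*}
\end{proof}

\subsection{A sampling estimate}

A \emph{random pattern} $B$ is obtained by deciding independently, for each block, whether to meet it. This happens with probability $1/\kappa$, and the point is then chosen uniformly in the block. The distribution of $B$ is invariant under the action of $\Omega$, and
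\begin{equation}\label{eq:average-random}
 \sum_{a\in\Gamma}\varphi(a)=\kappa\omega\,\E\sum_{a\in B}\varphi(a)
 \qquad(\varphi\colon\Gamma\to[0,\infty)).
\end{equation}

We shall choose the $A_i$ at random. Their indicators have small norm in $X$, whereas the indicator of a fresh random pattern has small norm in $X^*$. The last part of the next lemma says that a matrix from one set of blocks to the remaining blocks cannot tell these two kinds of pattern apart. If $U,V$ partition $\{1,\ldots,M\}$ and $S$ is a nonnegative matrix indexed by $\Gamma_U\times\Gamma_V$, let $S[A]$ be the vector supported in $\Gamma_U$ with coordinates
\begin{equation*}
 S[A](c)=\Bigl(\sum_{b\in A\cap\Gamma_V}S(c,b)^2\Bigr)^{1/2}.
\end{equation*}

\begin{lemma}\label{lem:random}
If $M_0$ is large enough, the patterns $A_1,\ldots,A_\nu$ can be chosen so that the following hold, with $B$ a random pattern.
\begin{parts}
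\item\label{it:cover}
$|A_i|\leq2\kappa$ and $\norm{\one_{A_i}}\leq2\kappa^{1/r}$ for every $i$. For every $\varphi\colon\Gamma\to[0,\infty)$,
\begin{equation}\label{eq:average-special}
 \sum_{a\in\Gamma}\varphi(a)\leq2\kappa\omega\max_i\sum_{a\in A_i}\varphi(a).
\end{equation}
\item\label{it:generic}
$\norm{\one_{A_i+g}}_*\leq L$ for every $i$ and every far $g$, and $\E\norm{\one_B}_*^2\leq2L^2$.
\item\label{it:sampling}
For every partition $U,V$ and every nonnegative matrix $S$ indexed by $\Gamma_U\times\Gamma_V$,
\begin{equation*}
 \E\norm{S[B]}^2\leq5\max_i\norm{S[A_i]}^2.
\end{equation*}
\end{parts}
\end{lemma}

\begin{proof}
Let the $A_i$ be independent random patterns, and put $n=|\Gamma|\leq M^2$. We show that each property holds with probability tending to one as $M\to\infty$, uniformly in the other parameters.

By Chernoff's inequality, $|A_i|>2\kappa$ has probability at most $e^{-\kappa/3}$. The number of patterns containing a given point is binomial with mean $\nu/(\kappa\omega)\geq M^5$. It is less than half its mean with probability at most $e^{-M^5/8}$. A union bound, averaging over $i$, and Lemma~\ref{lem:basic}\ref{it:basic-units} give \ref{it:cover}.

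Two independent patterns both meet a given block with probability $1/M$. They therefore share at least $L$ blocks with probability at most $1/L!$, and $L!$ grows faster than every power of $M$. We may thus assume that $A_i$ and $A_{i'}$ share at most $L$ blocks whenever $i\neq i'$. Let $g$ be far, and apply Lemma~\ref{lem:basic}\ref{it:basic-dual} to $A_i+g$. The sum for $A=A_i$ is at most $2\kappa e^{-tR/8}\leq1$, and every other sum is at most $L$. This proves the first assertion of \ref{it:generic}.

For the second, fix the $A_i$ with $|A_i|\leq2\kappa$. The pattern $B$ shares at least $L$ blocks with a given $A_i$ with probability at most $2^L/L!$. Since always $\norm{\one_B}_*\leq M$, we obtain
\begin{equation*}
 \E\norm{\one_B}_*^2\leq L^2+M^2\nu\,2^L/L!\leq2L^2.
\end{equation*}

For \ref{it:sampling}, call a matrix \emph{discrete} if its entries belong to $[0,1]\cap n^{-2}\Z$. Fix $U,V$ and a discrete matrix $S_0$, and condition on the sets $A_i\cap\Gamma_U$. By \eqref{eq:norm}, these sets determine the norm of every vector supported in $\Gamma_U$. The sets $A_i\cap\Gamma_V$ remain independent copies of $B\cap\Gamma_V$. If $\mathbb P_B(\norm{S_0[B]}>1)>M^{-2}$, the conditional probability that $\norm{S_0[A_i]}\leq1$ for all $i$ is thus at most $e^{-\nu/M^2}=e^{-M^5}$. There are at most $2^M(n^2+1)^{n^2}=\exp(O(M^4\log M))$ choices of $(U,V,S_0)$. With probability tending to one, all of them therefore satisfy
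\begin{equation}\label{eq:net}
 \max_i\norm{S_0[A_i]}\leq1
 \quad\Longrightarrow\quad
 \mathbb P_B\bigl(\norm{S_0[B]}>1\bigr)\leq M^{-2}.
\end{equation}

Now let $S$ be arbitrary. By homogeneity, it suffices to show that $\max_i\norm{S[A_i]}\leq1$ implies $\E\norm{S[B]}^2\leq5$. Every point lies in some $A_i$, so every column of $S$ has norm at most one. Hence the entries of $S$ are at most one, and $\norm{S[B]}\leq M$ for every pattern $B$. Round the entries down to obtain a discrete matrix $S_0$. It satisfies the hypothesis of \eqref{eq:net}, and
\begin{equation*}
 \norm{S[B]}\leq\norm{S_0[B]}+n\cdot n^{-2}\sqrt M\leq\norm{S_0[B]}+1.
\end{equation*}
Consequently $\E\norm{S[B]}^2\leq4+M^{-2}M^2=5$.
\end{proof}

From now on, $X$ and $P$ are built from patterns satisfying Lemma~\ref{lem:random}, and $E=P(X)$.

\subsection{An obstruction for arbitrary bases}

The next theorem contains both lower bounds of the paper. Its estimates do not depend on the dimension of the added summand.

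\begin{theorem}\label{thm:obstruction}
Let $W$ be a finite-dimensional space, and suppose that $E\oplus_2W$ has a $K$-unconditional basis.
\begin{parts}
\item\label{it:obs-hilbert}
If $W$ is a Hilbert space, then $K^2\gtrsim\kappa^{1-1/r}/(\omega^3L)$.
\item\label{it:obs-cotype}
In general, $K^2\gtrsim\kappa^{1/q-1/r}/(\omega^3L\,C_q(W))$ for every $2\leq q<\infty$.
\end{parts}
\end{theorem}

\begin{proof}
Write the basis as $f_j=(u_j,w_j)$. Define $v_j\in\K^\Gamma$ and $w_j^*\in W^*$ by
\begin{equation*}
 \langle v_j,y\rangle=f_j^*(Py,0),\qquad w_j^*(w)=f_j^*(0,w).
\end{equation*}
Then
\begin{equation}\label{eq:identities}
 \sum_ju_j\otimes v_j=P,\qquad\langle v_j,u_j\rangle+w_j^*(w_j)=1.
\end{equation}
Since $\norm P\leq2$, unconditionality gives, for $y,z\in\K^\Gamma$ and $|\theta_j|\leq1$,
\begin{gather}
 \sum_j|\langle z,u_j\rangle|\,|\langle v_j,y\rangle|\leq2K\norm z_*\norm y,\label{eq:XX}\\
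 \Bigl\lVert\sum_j\theta_j\langle v_j,y\rangle w_j\Bigr\rVert\leq2K\norm y,
 \qquad
 \Bigl\lVert\sum_j\theta_j\langle z,u_j\rangle w_j^*\Bigr\rVert\leq K\norm z_*.\label{eq:XW}
\end{gather}

\emph{Compression to the blocks.}
Let $T_j^\alpha$ be the restriction of the matrix $u_j\otimes v_j$ to $\Gamma_\alpha\times\Gamma_\alpha$. By \eqref{eq:identities}, we have $\sum_jT_j^\alpha=\Pi$ and
\begin{equation*}
 |1-\tr T_j^\alpha|\leq\sum_{c\notin\Gamma_\alpha}|u_j(c)v_j(c)|+|w_j^*(w_j)|.
\end{equation*}
Apply Proposition~\ref{prop:local}\ref{it:nolocal} in each block, bound each maximum by the corresponding sum, and add over the blocks. This gives
\begin{equation}\label{eq:three-terms}
 \frac{\kappa^2}{10\omega}\leq\sum_{g\text{ far}}I_1(g)+\sum_{g\in\Omega}\bigl(I_2(g)+I_3(g)\bigr),
\end{equation}
where
\begin{align*}
 I_1(g)&=\sum_{b\in\Gamma}\sum_j|u_j(b+g)v_j(b)|,\\
 I_2(g)&=\sum_{\substack{b,c\in\Gamma\\\text{in different blocks}}}\sum_j|u_j(b+g)v_j(b)u_j(c)v_j(c)|,\\
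 I_3(g)&=\sum_{b\in\Gamma}\sum_j|u_j(b+g)v_j(b)w_j^*(w_j)|.
\end{align*}
We estimate these three terms in turn.

\emph{Far entries within a block.}
Let $g$ be far and $A=A_i$. Let $y$ and $z$ be independent vectors of random signs on $A$ and $A+g$, respectively. By Cauchy--Schwarz, \eqref{eq:khintchine} and \eqref{eq:XX},
\begin{align*}
 \sum_{b\in A}\sum_j|u_j(b+g)v_j(b)|
 &\leq\sum_j|\one_{A+g}u_j|_2\,|\one_Av_j|_2\\
 &\lesssim\E\sum_j|\langle z,u_j\rangle|\,|\langle v_j,y\rangle|
 \leq2K\norm{\one_{A+g}}_*\norm{\one_A}.
\end{align*}
Parts \ref{it:cover} and \ref{it:generic} of Lemma~\ref{lem:random} now give
\begin{equation}\label{eq:I1}
 I_1(g)\lesssim\omega LK\kappa^{1+1/r}.
\end{equation}

\emph{Excursions to other blocks.}
Put
\begin{equation*}
 S(a,b)=\Bigl(\sum_j|u_j(a)|^2|v_j(b)|^2\Bigr)^{1/2}.
\end{equation*}
For any $A\subseteq\Gamma$, we have the estimates
\begin{equation}\label{eq:square}
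 \Bigl\lVert\Bigl(\sum_{b\in A}S(\cdot,b)^2\Bigr)^{1/2}\Bigr\rVert\lesssim K\norm{\one_A},
 \qquad
 \Bigl\lVert\Bigl(\sum_{a\in A}S(a,\cdot)^2\Bigr)^{1/2}\Bigr\rVert_*\lesssim K\norm{\one_A}_*.
\end{equation}
Indeed, by \eqref{eq:khintchine} the first vector is dominated coordinatewise by a constant multiple of $\E|\sum_j\eps_j\langle v_j,y\rangle u_j|$, where $y=\sum_{b\in A}\eta_be_b$. Its norm is then bounded by means of \eqref{eq:XX}. The second estimate is symmetric.

By Cauchy--Schwarz, the inner sum in $I_2(g)$ is at most $S(b+g,c)S(c,b)$. Under a uniformly random partition $U,V$ of the blocks, a given pair $b,c$ in different blocks has $b\in\Gamma_V$ and $c\in\Gamma_U$ with probability $1/4$. Hence, for some partition,
\begin{equation*}
 I_2(g)\leq4\sum_{b\in\Gamma_V}\sum_{c\in\Gamma_U}S(b+g,c)S(c,b)
 =4\kappa\omega\,\E\sum_{c\in\Gamma_U}\sum_{b\in B\cap\Gamma_V}S(b+g,c)S(c,b),
\end{equation*}
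where we used \eqref{eq:average-random}. Let $S'$ be the restriction of $S$ to $\Gamma_U\times\Gamma_V$, and put
\begin{equation*}
 z_B=\Bigl(\sum_{a\in B+g}S(a,\cdot)^2\Bigr)^{1/2}.
\end{equation*}
By Cauchy--Schwarz in $b$, the last double sum is at most $\langle z_B,S'[B]\rangle$. Lemma~\ref{lem:random} and \eqref{eq:square} give
\begin{equation*}
 \E\norm{z_B}_*^2\lesssim K^2L^2,
 \qquad
 \E\norm{S'[B]}^2\leq5\max_i\norm{S'[A_i]}^2\lesssim K^2\kappa^{2/r}.
\end{equation*}
Therefore
\begin{equation}\label{eq:I2}
 I_2(g)\lesssim\omega LK^2\kappa^{1+1/r}.
\end{equation}

\emph{Excursions to a Hilbert summand.}
Suppose that $W$ is a Hilbert space, and put
\begin{equation*}
 \varphi(b)=\sum_j|v_j(b)|^2\norm{w_j}^2,\qquad
 \psi(a)=\sum_j|u_j(a)|^2\norm{w_j^*}^2.
\end{equation*}
Take $\theta_j=\eps_j$ in \eqref{eq:XW}, let $y$ and $z$ be vectors of random signs on a set $A$, and average the squares. We obtain
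\begin{equation*}
 \sum_{b\in A}\varphi(b)\leq4K^2\norm{\one_A}^2,\qquad
 \sum_{a\in A}\psi(a)\leq K^2\norm{\one_A}_*^2.
\end{equation*}
Use the first inequality with $A=A_i$ and \eqref{eq:average-special}. Use the second with $A=B$ and \eqref{eq:average-random}. Cauchy--Schwarz then yields
\begin{equation}\label{eq:I3-hilbert}
 I_3(g)\leq\Bigl(\sum_{b}\varphi(b)\Bigr)^{1/2}\Bigl(\sum_a\psi(a)\Bigr)^{1/2}
 \lesssim\omega LK^2\kappa^{1+1/r}.
\end{equation}
Since $K\geq1$, inserting \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3-hilbert} into \eqref{eq:three-terms} proves \ref{it:obs-hilbert}.

\emph{Excursions to a general summand.}
Define $G_\eps\colon X\to W$ by $G_\eps y=\sum_j\eps_j\langle v_j,y\rangle w_j$, so that $\norm{G_\eps}\leq2K$. Fix $b$, and choose unimodular $\theta_j$ for which $\theta_ju_j(b+g)v_j(b)w_j^*(w_j)\geq0$. By \eqref{eq:XW} with $z=e_{b+g}$,
\begin{equation*}
 \sum_j|u_j(b+g)v_j(b)w_j^*(w_j)|
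 =\E\Bigl[\Bigl(\sum_j\eps_j\theta_ju_j(b+g)w_j^*\Bigr)(G_\eps e_b)\Bigr]
 \leq K\,\E\norm{G_\eps e_b}.
\end{equation*}
For $A=A_i$ and every $\eps$, H\"older's inequality and cotype give
\begin{equation*}
 \sum_{b\in A}\norm{G_\eps e_b}\leq|A|^{1-1/q}C_q(W)\,2K\norm{\one_A}
 \lesssim C_q(W)K\kappa^{1-1/q+1/r}.
\end{equation*}
By \eqref{eq:average-special}, it follows that
\begin{equation*}
 I_3(g)\lesssim\omega\,C_q(W)K^2\kappa^{2-1/q+1/r}.
\end{equation*}
Together with \eqref{eq:three-terms}, \eqref{eq:I1} and \eqref{eq:I2}, this proves \ref{it:obs-cotype}.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\ref{it:lower}]
We may assume that the asserted lower bound exceeds one. Take
\begin{equation*}
 r=\infty,\qquad R=R_0+\lceil8t^{-1}\log N\rceil,\qquad M=\lfloor N/\omega\rfloor,
\end{equation*}
so that $\omega\lesssim(\rho^{-1}\log N)^4$. If $c$ is small enough, our assumption forces $N$ to be large and $\omega\leq N^{1/3}$. The pair $(M,R)$ is then admissible, and $M\geq N/(2\omega)$. Theorem~\ref{thm:obstruction}\ref{it:obs-hilbert} gives, for every $k\geq0$,
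\begin{equation*}
 u(E\oplus_2\ell_2^k)^2\gtrsim\frac{\sqrt M}{\omega^3L}
 \gtrsim\frac{\sqrt N}{\omega^{7/2}\log N}
 \gtrsim\frac{\rho^{14}\sqrt N}{(\log N)^{15}}.
\end{equation*}
To make the ambient dimension exactly $N$, replace $X$ by $X\oplus_2\ell_2^{N-M\omega}$ and extend $P$ by zero.
\end{proof}

\section{Replacing the complement by a Hilbert space}\label{sec:upper}

To prove the upper bound, one would like to keep the basis of $X$ and put a Euclidean norm on $\ker P$. This fails when $P$ has large Euclidean operator norm. We correct the defect by adding one basis vector for each large singular value of $P$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}\ref{it:upper}]
Put $E=P(X)$, $\lambda=\norm P$, $\sigma=N^{1/4}$ and $s=\lambda\sigma$. The John ellipsoid of $X$ is invariant under the diagonal isometries, and is therefore diagonal. After rescaling the basis, John's theorem allows us to assume that $X=(\K^N,\norm\cdot)$ with
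\begin{equation*}
 \sigma^{-1}|y|_2\leq\norm y\leq\sigma|y|_2.
\end{equation*}
In particular,
\begin{equation}\label{eq:P-bounds}
 \norm{Py}\leq s|y|_2,\qquad|Py|_2\leq s\norm y,\qquad|Py|_2\leq\sigma s|y|_2.
\end{equation}
Let $Q$ be the spectral projection of $P^*P$ for the interval $(s^2,\infty)$, where the adjoint is Euclidean. The vectors $PQy$ and $P(I-Q)y$ are orthogonal, and
\begin{equation}\label{eq:Q-bounds}
 |P(I-Q)y|_2\leq\min\{s|y|_2,|Py|_2\},\qquad
 s|Qy|_2\leq|PQy|_2\leq|Py|_2.
\end{equation}
Together with \eqref{eq:P-bounds}, this gives $|Qy|_2\leq\norm y$.

Consider the Hilbert space $\mathcal H=\ell_2^N\oplus_2\ran Q$ and the maps
\begin{align*}
 a&\colon E\to\mathcal H,& av&=(v,sQv),\\
 b&\colon\mathcal H\to E,& b(y,h)&=P(I-Q)y+s^{-1}Ph.
\end{align*}
Then $ba=I_E$. For $v\in E$ and $\xi\in\mathcal H$, \eqref{eq:P-bounds} and \eqref{eq:Q-bounds} give
\begin{equation}\label{eq:ab-bounds}
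 |av|_2\leq\sqrt2\,|v|_2,\qquad
 \norm{b\xi}\leq2s|\xi|_2,\qquad
 |b\xi|_2\leq2s|\xi|_2.
\end{equation}
Give $\mathcal H$ the orthonormal basis formed by the unit vectors of $\ell_2^N$ and an eigenbasis of $P^*P$ in $\ran Q$. Let $D=D_1\oplus D_2$ be a multiplier of this basis with coefficients of modulus at most one. For $v\in E$,
\begin{equation*}
 bDav=P(I-Q)D_1v+PD_2Qv.
\end{equation*}
Since $D_1$ is a contraction on $X$, we have
\begin{equation}\label{eq:bDa-norm}
 \norm{bDav}\leq\lambda\norm v+s|QD_1v|_2+s|Qv|_2\leq3s\norm v.
\end{equation}
The choice of eigenbasis gives $|PD_2Qv|_2\leq|PQv|_2\leq|v|_2$. Hence also
\begin{equation}\label{eq:bDa-euclid}
 |bDav|_2\leq|PD_1v|_2+|v|_2\leq2s\norm v.
\end{equation}

Let $H=\ker b$, with the Hilbert norm inherited from $\mathcal H$. The map $\xi\mapsto(b\xi,\xi-ab\xi)$ is a linear bijection from $\mathcal H$ onto $E\oplus_2H$, with inverse $(v,h)\mapsto av+h$. It carries our basis to a basis of $E\oplus_2H$ whose multipliers are
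\begin{equation*}
 \begin{pmatrix}bDa&bD\\(I-ab)Da&(I-ab)D\end{pmatrix}.
\end{equation*}
By \eqref{eq:ab-bounds}, \eqref{eq:bDa-norm} and \eqref{eq:bDa-euclid}, the four entries have norms at most
\begin{equation*}
 3s,\qquad2s,\qquad\sqrt2\sigma+2\sqrt2s\leq3\sqrt2s,\qquad1+2\sqrt2s\leq4s.
\end{equation*}
The basis is therefore $\sqrt{47}\,s$-unconditional. Finally, $\rank Q\leq\rank P$, so $\dim H\leq N$. Adding orthonormal vectors to bring $\dim H$ up to $N$ does not increase the constant.
\end{proof}

\section{Local unconditional structure and duality}\label{sec:lust}

\subsection{Summands of finite cotype}

We now form an $\ell_2$-sum of the spaces of Section~\ref{sec:construction}. As in \cite{Acuaviva}, the exponents decrease and the dimensions are chosen recursively. The role played there by local Hilbert approximation is taken here by cotype.

\begin{proof}[Proof of Theorem~\ref{thm:cotype}]
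We may assume that $\rho\leq1$. Put $r_j=q+1/j$. We construct $X_j$, $P_j$ and $E_j=P_j(X_j)$ as in Section~\ref{sec:construction}, with exponent $r_j$, an integer $M_j$ to be chosen, and $R_j=R_0+\lceil8t^{-1}\log M_j\rceil$. Denote the associated quantities by $\kappa_j$, $\omega_j$ and $L_j$.

Let $C\geq1$ be the absolute constant in Lemma~\ref{lem:basic}\ref{it:basic-cotype}. Once $E_1,\ldots,E_{j-1}$ have been defined, put
\begin{equation*}
 \gamma_j=\max\{C,\ C_{r_{j+1}}(E_1),\ldots,C_{r_{j+1}}(E_{j-1})\}.
\end{equation*}
Since $\omega_j$ and $L_j$ grow at most like powers of $\log M_j$, we can choose $M_j$ so large that $(M_j,R_j)$ is admissible and
\begin{equation}\label{eq:recursion}
 \kappa_j^{1/r_{j+1}-1/r_j}\geq j\,\gamma_j\,\omega_j^3L_j.
\end{equation}

Let $X=(\bigoplus_jX_j)_2$, and let $P$ act as $P_j$ on $X_j$. The space $X$ is reflexive and has a $1$-unconditional basis, and $\norm P\leq1+\rho$. If $r>q$, then $C_r(X_j)\leq C$ for all but finitely many $j$, so $X$ has cotype $r$.

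Let $W$ have cotype $q$. For each $j$,
\begin{equation*}
 P(X)\oplus_2W=E_j\oplus_2W_j,\qquad
 W_j=W\oplus_2\Bigl(\bigoplus_{i\neq j}E_i\Bigr)_2.
\end{equation*}
For $i>j$ we have $r_i\leq r_{j+1}$, and hence $C_{r_{j+1}}(E_i)\leq C$. It follows that
\begin{equation*}
 C_{r_{j+1}}(W_j)\leq\gamma_jC_q(W).
\end{equation*}
Every finite-dimensional $F$ with $E_j\subseteq F\subseteq P(X)\oplus_2W$ equals $E_j\oplus_2(F\cap W_j)$. Apply Theorem~\ref{thm:obstruction}\ref{it:obs-cotype} to it, with cotype exponent $r_{j+1}$. By \eqref{eq:recursion},
\begin{equation*}
 u(F)^2\gtrsim\frac j{C_q(W)}.
\end{equation*}
As $j$ is arbitrary, $P(X)\oplus_2W$ fails DPR-lust.
\end{proof}

\subsection{Summands without finite cotype}

The positive direction of Corollary~\ref{cor:lacey} is the classical argument behind Lacey's theorem \cite{Lacey}. We include it in the form that we need.

\begin{lemma}\label{lem:absorb}
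A space with GL-lust and no finite cotype has DPR-lust.
\end{lemma}

\begin{proof}
Let $Y$ be such a space, let $\chi$ exceed its GL constant, and let $V\subseteq Y$ be finite-dimensional. Factor the inclusion of $V$ as $ba$ through a finite-dimensional space $U$ with a $1$-unconditional basis, where $\norm a\leq\chi$ and $\norm b\leq1$. Choose a closed finite-codimensional subspace $Y_1$ such that
\begin{equation*}
 \norm y\leq2\norm{y+y_1}\qquad(y\in b(U),\ y_1\in Y_1).
\end{equation*}
The space $Y_1$ has no finite cotype. By the Maurey--Pisier theorem (\cite{MP}; see also \cite[Chapter~14]{DJT}), it contains almost isometric copies of every $\ell_\infty^n$, and hence of every finite-dimensional space. There is thus a linear map $j\colon U\to Y_1$ with
\begin{equation*}
 \operatorname{dist}(x,a(V))\leq\norm{jx}\leq2\operatorname{dist}(x,a(V))\qquad(x\in U).
\end{equation*}
Put $T=b+j$. Then $\norm T\leq3$ and $Tav=v$ for $v\in V$.

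For $x\in U$, we have $\norm{bx}\leq2\norm{Tx}$ and so $\norm{jx}\leq3\norm{Tx}$. We can therefore write $x=av+h$ with $v\in V$ and $\norm h\leq3\norm{Tx}$. Then $v=bx-bh$ has norm at most $5\norm{Tx}$, and $\norm x\leq(5\chi+3)\norm{Tx}$. Hence $T(U)$ contains $V$ and satisfies $u(T(U))\leq3(5\chi+3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lacey}]
If $W$ has no finite cotype, Lemma~\ref{lem:absorb} applies to $Z\oplus W$ for every $Z$ with GL-lust. If $W$ has cotype $q<\infty$, the space $Z=P(X)$ of Theorem~\ref{thm:cotype} has GL-lust, while $Z\oplus W$ fails DPR-lust.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Corollary~\ref{cor:duality}]
Let $Z=P(X)$ be given by Theorem~\ref{thm:cotype} with $q=2$, and put
\begin{equation*}
 W=\Bigl(\bigoplus_{n=1}^\infty\ell_1^n\Bigr)_2,\qquad
 Y=Z^*\oplus_2\Bigl(\bigoplus_{n=1}^\infty\ell_\infty^n\Bigr)_2.
\end{equation*}
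The space $Y$ is separable and reflexive. It is isomorphic to a complemented subspace of $X^*\oplus_2W^*$, which has an unconditional basis, and so it has GL-lust. It also contains every $\ell_\infty^n$ isometrically, and hence has DPR-lust by Lemma~\ref{lem:absorb}. On the other hand, $Y^*=Z\oplus_2W$ and $W$ has cotype $2$. By Theorem~\ref{thm:cotype}, $Y^*$ fails DPR-lust.
\end{proof}

Since $Y$ is reflexive, $Y^*$ is also a predual of $Y$. Thus DPR-lust fails to pass in either direction.

\begin{thebibliography}{99}

\bibitem{Acuaviva}
A.~Acuaviva, \emph{A negative solution to the complemented subspace problem for Banach spaces with unconditional bases}, arXiv preprint, September 2026.

\bibitem{BPCMM}
C.~Brouder, G.~Panati, M.~Calandra, C.~Mourougane, and N.~Marzari, \emph{Exponential localization of Wannier functions in insulators}, Phys. Rev. Lett. \textbf{98} (2007), 046402.

\bibitem{dHT}
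D.~de Hevia and P.~Tradacete, \emph{Complemented subspaces of Banach lattices}, Banach J. Math. Anal. \textbf{19} (2025), Paper No.~60; arXiv:2505.24084.

\bibitem{DJT}
J.~Diestel, H.~Jarchow, and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, Cambridge, 1995.

\bibitem{DPR}
E.~Dubinsky, A.~Pe\l czy\'nski, and H.~P. Rosenthal, \emph{On Banach spaces $X$ for which $\Pi_2(\mathcal L_\infty,X)=B(\mathcal L_\infty,X)$}, Studia Math. \textbf{44} (1972), 617--648.

\bibitem{FJT}
T.~Figiel, W.~B. Johnson, and L.~Tzafriri, \emph{On Banach lattices and spaces having local unconditional structure, with applications to Lorentz function spaces}, J. Approx. Theory \textbf{13} (1975), 395--412.

\bibitem{Gluskin}
E.~D. Gluskin, \emph{Diameter of the Minkowski compactum is approximately equal to $n$}, Funct. Anal. Appl. \textbf{15} (1981), 57--58.

\bibitem{GL}
Y.~Gordon and D.~R. Lewis, \emph{Absolutely summing operators and local unconditional structures}, Acta Math. \textbf{133} (1974), 27--48.

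\bibitem{KW}
N.~J. Kalton and G.~V. Wood, \emph{Orthonormal systems in Banach spaces and their applications}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 493--510.

\bibitem{Lacey}
H.~E. Lacey, \emph{Local unconditional structure in Banach spaces}, in \emph{Banach Spaces of Analytic Functions}, Lecture Notes in Math., vol.~604, Springer, Berlin, 1977, 44--56.

\bibitem{LT1}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I. Sequence spaces}, Springer, Berlin, 1977.

\bibitem{LT2}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II. Function spaces}, Springer, Berlin, 1979.

\bibitem{LuTh}
M.~Ludewig and G.~C. Thiang, \emph{Large-scale geometry obstructs localization}, J. Math. Phys. \textbf{63} (2022), 091902; arXiv:2204.12895.

\bibitem{MMP}
G.~Marcelli, M.~Moscolari, and G.~Panati, \emph{Localization of generalized Wannier bases implies Chern triviality in non-periodic insulators}, arXiv:2012.14407.

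\bibitem{MP}
B.~Maurey and G.~Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{MS}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud., vol.~76, Princeton University Press, Princeton, 1974.

\bibitem{NTW}
Q.~Niu, D.~J. Thouless, and Y.-S. Wu, \emph{Quantized Hall conductance as a topological invariant}, Phys. Rev. B \textbf{31} (1985), 3372--3377.

\bibitem{Pisier}
G.~Pisier, \emph{Some results on Banach spaces without local unconditional structure}, Compositio Math. \textbf{37} (1978), 3--19.

\bibitem{QWZ}
X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, \emph{Topological quantization of the spin Hall effect in two-dimensional paramagnetic semiconductors}, Phys. Rev. B \textbf{74} (2006), 085308.

\bibitem{Szarek}
S.~J. Szarek, \emph{The finite dimensional basis problem with an appendix on nets of Grassmann manifolds}, Acta Math. \textbf{151} (1983), 153--179.

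\bibitem{Thouless}
D.~J. Thouless, \emph{Wannier functions for magnetic sub-bands}, J. Phys. C \textbf{17} (1984), L325--L327.

\end{thebibliography}
\end{document}
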